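# The Limiting Map behind Local Scaling in Homogeneous Hamiltonian Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the local scaling law conjectured by Lakshminarayan, Santhanam and Sheorey for the Poincaré section near a straight line periodic orbit, and find the scaling function in closed form. It is a twist followed by a squeeze. At coupling $\alpha$ the law holds over an area $o(\alpha^{-3/4})$ and no further, while the central island has area of order $\alpha^{-1}$. For almost every phase the limiting map has infinitely many islands, so the oscillators are non-ergodic for a set of couplings of density one. The scaling law extends to non-homogeneous potentials with any number of degrees of freedom.

Short periodic orbits organize the phase space around them and dominate the semiclassical description of a chaotic system [1]. When such an orbit is stable one also wants the size and shape of its island. This is a nonlinear question, which the monodromy matrix does not answer.

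Homogeneous potentials are a good place to ask it, since Yoshida [2] found the stability of their straight line orbits exactly. Lakshminarayan, Santhanam and Sheorey [3] observed numerically that the section near such an orbit repeats itself on a smaller scale in each stability cycle, and conjectured the two exponents. They noted that the scaling reaches well beyond the island, and left higher dimensions and non-homogeneous systems open. Later work on the quartic oscillator [4] describes the bifurcating orbits by expansions about each bifurcation point. We know of no proof of the scaling law.

Several ingredients of our proof are known. The linear analysis uses the Liouville transformation and Bessel asymptotics [5], and the squeezing of a linear oscillator whose frequency passes through zero is computed in [6]. The limiting map has the form of the pulsed Kerr oscillator of Milburn and Holmes [7]. Neishtadt, Simó, Treschev and Vasiliev [8] obtained islands from an asymptotic return map, an irrational winding and KAM theory. They treat separatrix crossings and assume non-degeneracy, which in our problem can be verified. The small islands of the $x^2y^2$ potential were found numerically [9].

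The model is the quartic oscillator with potential $(\beta_1x^4+\beta_2y^4)/4+\alpha x^2y^2/2$, and more generally the "class I" of [3],

$$H=\frac{p^2+\eta^2}{2}+\frac{\beta_1x^{2n}+\beta_2y^{2n}}{2n}+\frac\alpha2\left(x^{2n-2}y^2+x^2y^{2n-2}\right),\qquad n\ge2. \tag{1}$$

The last term is omitted when $n=2$. We fix $\beta_1,\beta_2>0$ and the energy $E>0$, and let $\alpha\to\infty$. The half Poincaré map takes $(y,\eta)$ from one crossing of $x=0$ to the next. At the channel orbit $y=\eta=0$ its trace is [2]

$$\mathrm{Tr}=\frac{2\cos\phi_Y}{\sin(\pi/2n)},\qquad \phi_Y=\frac{\pi}{2n}\sqrt{(n-1)^2+\frac{4n\alpha}{\beta_1}}. \tag{2}$$

Let $X(t;h)$, $0\le t\le T(h)$, be the motion along the axis at energy $h$, from $x=0$ into $x>0$ and back. Put $w(x)=x^{n-1}$. In terms of the beta function,

$$M_j(h)=\int_0^{T(h)}w(X)^j\,dt=\frac{(2nh/\beta_1)^{m_j}}{n\sqrt{2h}}\,\mathrm B(m_j,\tfrac12),\qquad m_j=\frac{j(n-1)+1}{2n}.$$

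Thus $M_1=\pi/\sqrt{n\beta_1}$, $M_2\propto h^{(n-1)/2n}$ and $M_3\propto h^{1-1/n}$. Define

$$\phi=M_1\sqrt\alpha,\qquad \kappa=M_2'(E)>0,\qquad \kappa_2=\tfrac12M_3''(E)<0,\qquad \lambda=\cot\frac{\pi}{4n}.$$

We rescale the section with the conjectured exponents,

$$y=k^{-1/2}\alpha^{-\gamma_1}Y,\qquad \eta=k^{1/2}\alpha^{-\gamma_2}P,\qquad \gamma_1=\frac{2n+1}{4n},\quad\gamma_2=\frac{2n-1}{4n}, \tag{3}$$

where $k=(2E)^{(n-1)/2n}$. With $\nu=1/2n$, introduce the complex coordinate

$$\zeta=S(Y,P)=C_-e^{-i\pi\nu/2}Y+C_+e^{i\pi\nu/2}P,\qquad C_\pm=\sqrt{2n/\pi}\,(2n)^{\pm\nu}\,\Gamma(1\pm\nu).$$

The determinant of $S$ is $C_-C_+\sin\pi\nu=1$, so areas in the section are $\alpha^{-1}$ times areas in the $\zeta$ plane. Write $\mathcal P_\alpha$ for the half map in this coordinate, $I=|\zeta|^2/2$ for the action, and $\mathcal A(z)=\lambda\,\mathrm{Re}\,z+i\lambda^{-1}\mathrm{Im}\,z$ for the squeeze. Our principal results are the following.

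**Theorem 1.** *On every compact set, and with all derivatives,*

$$\mathcal P_\alpha=F_\phi+O(\alpha^{-1/2}),\qquad F_\phi(\zeta)=\mathcal A\big(e^{-i(\phi-\kappa I)}\zeta\big). \tag{4}$$

Call $\alpha<\alpha'$ *matched* if the traces (2) are equal and their slopes have the same sign. The two values of $\phi_Y$ then agree modulo $2\pi$. Since $\phi_Y-\phi$ is of order $\alpha^{-1/2}$, we get $\mathcal P_\alpha-\mathcal P_{\alpha'}=O(\alpha^{-1/2})$. This is the conjecture of [3], Eqs. (4) and (5) there, with an error bound. Comparing traces at the origin shows that the order of the error in Theorem 1 cannot be improved.

**Theorem 2.** *For each fixed $C$, uniformly in $|\zeta|\le C\alpha^{1/8}$,*

$$\mathcal P_\alpha(\zeta)=\mathcal A\big(e^{-i\theta(I)}\zeta\big)+o(1)|\zeta|,\qquad \theta(I)=\phi-\kappa I+\kappa_2\alpha^{-1/2}I^2. \tag{5}$$

Take matched couplings with $\alpha'\ge2\alpha$. Because $\kappa_2\neq0$, the supremum of $|\mathcal P_\alpha-\mathcal P_{\alpha'}|/|\zeta|$ over a disc centred at the origin tends to zero if and only if the radius is $o(\alpha^{1/8})$. The scaling therefore ends at area $\alpha^{-3/4}$ in the section, for every $n$. The central island is much smaller.

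**Theorem 3.** *Let $\Sigma$ be a compact path-connected set in $|\zeta|\le C\alpha^{1/8}$, with $0\in\Sigma$ and $\mathcal P_\alpha\Sigma=\Sigma$. Its area in the section is at most*

$$\left(\frac{4\pi^2\lambda^2}{\kappa(\lambda^2-1)}+o(1)\right)\alpha^{-1}.$$

*If the trace (2) stays in a compact subset of $(-2,2)\setminus\{0,-1\}$, then for large $\alpha$ there is an invariant disc around the origin of area at least $c/\alpha$, with $c>0$.*

The density of a set of couplings is the limiting fraction of $[0,\alpha]$ that it occupies. By (2) the channel orbit is unstable on a set of density $1-1/n$. Islands exist near it even for most of these couplings.

**Theorem 4.** *For almost every $\phi$, the map $F_\phi$ has infinitely many elliptic periodic orbits surrounded by invariant curves. For every $N$ and $\vartheta>0$ there is $c>0$ such that, for a set of couplings of lower density at least $1-\vartheta$, the section contains $N$ disjoint island chains, each of area at least $c/\alpha$. In particular, the flow of (1) on the energy surface is non-ergodic for a set of couplings of density one.*

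The scaling law does not require homogeneity. Let $y=(y_1,\dots,y_D)$, and take a potential $V_0+\alpha V_1$ with $V_0,V_1$ real analytic and even in each $y_j$. Suppose that $U(x)=V_0(x,0)$ satisfies $U(0)=0$, $U<E$ on $[0,x_*)$, $U(x_*)=E$ and $U'(x_*)>0$. Suppose also that

$$V_1(x,0)=0,\qquad \partial_{y_j}^2V_1(x,0)=w_j(x)^2,\qquad w_j(x)=c_j(x)\,x^{n-1},$$

with $n\ge2$ and $c_j$ analytic and positive on $[0,x_*]$. Define $\zeta_j$ and $I_j$ as above, using $k_j=c_j(0)^{1/n}k$ in (3).

**Theorem 5.** *On every compact set, and with all derivatives, the passage from $x=0$ through $x>0$ back to $x=0$ is*

$$\zeta_j\mapsto\mathcal A\Big(e^{-i(\phi_j-\sum_l\kappa_{jl}I_l)}\zeta_j\Big)+O(\alpha^{-1/2n}),$$

*where $\phi_j=\sqrt\alpha\int_0^{T(E)}w_j(X)\,dt$ and $\kappa_{jl}=\frac{d}{dh}\int_0^{T(h)}w_j(X)w_l(X)\,dt$ at $h=E$.*

No non-resonance condition is needed. The exponents depend only on the order to which the transverse frequency vanishes.

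We prove Theorems 1 and 5 together, beginning with the linear problem for one transverse coordinate. Put $\varepsilon=\alpha^{-1/2}$ and $\delta=\varepsilon^{1/n}$. Let $\varepsilon_*=\varepsilon$ for class I and $\varepsilon_*=\delta$ in general. For an equation $\ddot y+(\omega(t)^2+r(t))y=0$, with $\eta=\dot y$, define

$$s=\int_0^t\omega\,dt,\qquad \sigma=(ns)^{1/n},\qquad a=\varepsilon^{-1}\big(\omega^{1/2}y+i\omega^{-1/2}\eta\big),\qquad b=e^{is}a.$$

The substitution $y=\varepsilon\dot\sigma^{-1/2}Y$, $\eta=\varepsilon\dot\sigma^{1/2}P$ gives $a=\sigma^{(n-1)/2}Y+i\sigma^{(1-n)/2}P$ and

$$Y'=P+gY,\qquad P'=-(\sigma^{2n-2}+r\dot\sigma^{-2})Y-gP,\qquad g=\tfrac12(\log\dot\sigma)', \tag{6}$$

where the prime is $d/d\sigma$. The model problem $g=r=0$ has the solution

$$Y=\sqrt{\pi\sigma/2n}\,\big[C_-Y(0)J_{-\nu}(s)+C_+P(0)J_\nu(s)\big].$$

With $\zeta=S(Y(0),P(0))$, the large-argument expansion of the Bessel functions gives, for the model,

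$$b=e^{i\pi/4}\zeta+O(\sigma^{-n}|\zeta|),\qquad |Y|\le C|\zeta|(1+\sigma)^{\frac{1-n}2},\qquad |P|\le C|\zeta|(1+\sigma)^{\frac{n-1}2}. \tag{7}$$

Now take $r=0$ and $\omega=W(t)/\varepsilon$, where $W(t)=w(X(t;E))$, and write $T=T(E)$. On $[0,T/2]$ we have $\dot\sigma=f(t)/\delta$, with $f$ analytic, positive and independent of $\alpha$. Since $f(0)=k$, the substitution agrees with (3) at $t=0$. Equation (6) becomes

$$Y''+(\sigma^{2n-2}-g'-g^2)Y=0,\qquad g=O(\delta),\quad g'+g^2=O(\delta^2).$$

In class I, $f=k+O(t^{2n})$, so that $g(0)=0$ and $g'+g^2=O(\delta^2t^{2n-2})$.

Vary the constants in the model solution. By (7) and Gronwall's inequality, their relative change is $O\big(\int|g'+g^2|(1+\sigma)^{1-n}d\sigma\big)$. Over the whole range $\sigma\le C/\delta$ this is $O(\varepsilon_*)$. Over the part beyond a given $\sigma$ it is $O(\sigma^{-n})$, because $\delta\le C/\sigma$ throughout. Replacing $Y'$ by $P$ changes $a$ by $O(\sigma^{-n}|\zeta|)$ and the initial data by $O(\varepsilon_*|\zeta|)$.

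The second half of the passage follows by the reversal $t\to T-t$, $\eta\to-\eta$, which sends $b$ to $e^{i\phi}\bar b$. Put $z=b(T/2)$ and $d=\min(t,T-t)$. We obtain

$$b(t)=z+O(\varepsilon d^{-n}|z|)\qquad(d\ge\delta), \tag{8}$$

$$|y|\le C|z|\,\varepsilon^{3/2}(d+\delta)^{\frac{1-n}2},\qquad |\eta|\le C|z|\,\varepsilon^{1/2}(d+\delta)^{\frac{n-1}2}. \tag{9}$$

Taking real and imaginary parts verifies the identity $S(Y,P)=\mathcal A\big(-i\,\overline{S(Y,-P)}\big)$. Hence the values at the two ends are related to $z$ by

$$z=e^{i\pi/4}\zeta_{\rm in}+O(\varepsilon_*|z|),\qquad \zeta_{\rm out}=\mathcal A\big(e^{-i\phi-i\pi/4}z\big)+O(\varepsilon_*|z|). \tag{10}$$

This accounts for the squeeze. The twist comes from the reaction of the transverse motion on $x$. Replace $(x,p)$ by the time and energy $(t,h)$ of the axial motion, and these by the canonical pair

$$\tau=\frac{T\,t}{T(h)},\qquad K=\frac1T\int_E^hT(h')\,dh'.$$

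Every passage now runs from $\tau=0$ to $\tau=T$. We have $h(K)=E+K+\frac12h_2K^2+\cdots$, with $h_2=-T'(E)/T$. For all small $K$ the function $x(\tau,K)$ has simple zeros at $\tau=0,T$ and no zeros between them. Therefore

$$w_j(x(\tau,K))^2/W_j(\tau)^2=1+\rho_j(\tau)K+O(K^2)$$

is analytic up to both ends. Put $v_j=W_j^2y_j^2/2\varepsilon^2$, $e_j=\eta_j^2/2+v_j$ and $e=\sum e_j$. Then

$$H=h(K)+e+\sum_j\big(\rho_jK+O(K^2)\big)v_j+R,$$

where $R=V_0-U+\alpha\big(V_1-\frac12\sum w_j^2y_j^2\big)=O(|y|^2+\alpha|y|^4)$.

Label the point $(y_j,\eta_j)$ at time $\tau$ by the value $z_j$ of the linear solution through it. This change of variables is canonical up to the constant factor $\varepsilon^2$. We allow the $2D$ real components of $z$ to range over a fixed complex ball. The linear estimates remain valid there, since they bound the coefficients of linear forms.

By (9), $e_j$ and $v_j$ are $O(\varepsilon(d+\delta)^{n-1})$ and $|y|^2=O(\varepsilon^2\delta)$. Thus $R=O(\varepsilon^2\delta)$. In class I we have the better bound $R=O(\varepsilon^3)$. Indeed $y^{2n}=O(\varepsilon^4)$, while $\alpha x^2y^{2n-2}$ is $O(\varepsilon^4\delta^{-2})$ for $n=3$ and $O(\varepsilon^4)$ for $n\ge4$. These bounds hold for $K$ in a fixed complex disc.

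We can therefore solve $H=E$ holomorphically for $K$:

$$-K=e+\tfrac12h_2e^2-e\sum_j\rho_jv_j+O(\varepsilon^2\varepsilon_*). \tag{11}$$

Also $\dot\tau=\partial_KH=1+O(\varepsilon)$. By isoenergetic reduction [10], $-K$ is the Hamiltonian of $(y,\eta)$ with $\tau$ as time. The term $e$ generates the linear flow, so $z$ has the Hamiltonian $G=\varepsilon^{-2}(-K-e)$.

For this calculation write $I_j=|z_j|^2/2$. Using (8) for $d\ge\delta$ and (9) for $d\le\delta$,

$$\frac{e_j}{\varepsilon}=W_jI_j+O\Big(\frac{\varepsilon}{d+\delta}\Big),\qquad \frac{v_j}{\varepsilon}=\frac{W_jI_j}2+\frac{W_j}4\,\mathrm{Re}\big(z_j^2e^{-2is_j}\big)+O\Big(\frac{\varepsilon}{d+\delta}\Big).$$

In $G$ each of these errors is multiplied by a factor $O((d+\delta)^{n-1})$, and so contributes $O(\varepsilon)$. Hence $G=G_0+G_1+O(\varepsilon_*)$, where

$$G_0=\tfrac12\sum_{j,l}(h_2-\rho_j)W_jW_lI_jI_l,\qquad G_1=-\tfrac14\sum_{j,l}\rho_jW_jW_lI_l\,\mathrm{Re}\big(z_j^2e^{-2is_j}\big).$$

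Cauchy's inequality gives the same bound for the gradient of the remainder.

Since $W_je^{-2is_j}=\frac{i\varepsilon}2\frac{d}{d\tau}e^{-2is_j}$, the vector field of $G_1$ has a primitive in $\tau$ which is $O(\varepsilon)$, together with its $z$ derivatives. After subtracting this primitive from $z$ we are left with the equations of $G_0$, up to $O(\varepsilon_*)$. The flow of $G_0$ conserves each $I_j$ and keeps bounded complex sets bounded. By Gronwall's inequality on a larger ball, the true flow is within $O(\varepsilon_*)$ of it.

Finally, differentiating $\int w_jw_l\,dt=\frac{T(h)}T\int_0^Tw_jw_l\,d\tau$ gives

$$\kappa_{jl}=\int_0^T\Big(\frac{\rho_j+\rho_l}2-h_2\Big)W_jW_l\,d\tau .$$

So $\int_0^TG_0\,d\tau=-\frac12\sum\kappa_{jl}I_jI_l$, and the flow of $G_0$ multiplies $z_j$ by $\exp(i\sum_l\kappa_{jl}I_l)$. Together with (10) this proves Theorems 1 and 5 on bounded complex sets, and hence with all derivatives. ∎

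To prove Theorem 2 we follow a real orbit of (1) with $I=O(\varepsilon^{-1/2})$, now using its true frequency $\omega=x(t)^{n-1}/\varepsilon$. The equation for $y$ has

$$r=\beta_2y^{2n-2}+(n-1)\alpha x^2y^{2n-4},$$

where the second term is absent for $n=2$.

We first need an a priori bound. Suppose that (9) holds on an initial part of the passage, with $x$ in place of $d$, $\zeta$ in place of $z$, and a constant $C_0$. Substitution gives

$$r=O(\varepsilon^{1/2}),\quad R,\,\partial_KR=O(\varepsilon^2),\quad \ddot x=O(x^{2n-1}+\varepsilon^{1/2}),\quad K,\,\dot\tau-1=O\big(\varepsilon^{1/2}(x+\delta)^{n-1}\big). \tag{12}$$

In particular $x$ is comparable to $\min(\tau,T-\tau)$. The amplitude obeys

$$\dot b=\frac{\dot\omega}{2\omega}e^{2is}\bar b-\frac{ir}{\omega}e^{is}\,\mathrm{Re}\,a .$$

Integrate the first term by parts. We have $\dot\omega/\omega^2=O(\varepsilon x^{-n})$, while its derivative and $\dot\omega^2/\omega^3$ are $O(\varepsilon x^{-n-1})$. Thus, on the interval where $x\ge\ell$,

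$$|b(t_1)-b(t_2)|\le C\varepsilon\ell^{-n}\sup|b|. \tag{13}$$

If $\ell$ is a large fixed multiple of $\delta$, then $|b|$ changes there by at most a factor of two. The remaining intervals have length $O(\delta)$, and on them $\omega^2+r=O(\delta^{-2})$. So $|y|+\delta|\eta|$ changes on them by a bounded factor. For large $\alpha$ these factors do not depend on $C_0$, which enters (12) only together with positive powers of $\varepsilon$. We recover (9) with a constant independent of $C_0$. By continuity, (9), (12) and (13) hold throughout the passage.

Now choose $\ell=\varepsilon^{2/(5n)}$, so that $\varepsilon\ell^{-n}$ and $\ell^{2n-1}$ are both $O(\varepsilon^{3/5})$. On the first interval $x\le\ell$ put $m(t)=x(t)/t$. Then $|\dot m|\le\sup|\ddot x|$, and

$$\dot\sigma=\delta^{-1}m(t)^{n-1}\Big(n\int_0^1u^{n-1}m(ut)^{n-1}du\Big)^{(1-n)/n}.$$

By (12), the quantities $\int|g|\,d\sigma$, $\int|r|\dot\sigma^{-2}d\sigma$ and $\delta\dot\sigma(0)-k$ are all $o(\varepsilon^{1/2})$. The $g$ terms in (6) are diagonal, so they commute with the weights in (7). Variation of constants in (6) therefore gives a relative error $o(\varepsilon^{1/2})$. With (7) and (13),

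$$b=e^{i\pi/4}\zeta+o(\varepsilon^{1/2})|\zeta|\qquad(x\ge\ell). \tag{14}$$

The same argument run backwards from the end of the passage gives (5), with the total phase $\int\omega\,dt$ in place of $\theta(I)$.

It remains to compute this phase. Regard $w$ as a function of $(\tau,K)$. Let $\hat K(\tau)$ solve $h(K)+\varepsilon Iw=E$, and let $\hat w$, $\hat w_K$ and $\Omega$ be the values of $w$, $\partial_Kw$ and $h'+\varepsilon I\partial_Kw$ there. The true orbit satisfies

$$h(K)+\tfrac12\varepsilon w|a|^2+R=E,\qquad \dot\tau=h'+\varepsilon(\mathrm{Re}\,a)^2\partial_Kw+\partial_KR .$$

For $x\ge\ell$, (14) then gives $K=\hat K+o(\varepsilon)$ and

$$\dot\tau=\Omega+\tfrac12\varepsilon\hat w_K\,\mathrm{Re}\big(i\zeta^2e^{-2is}\big)+o(\varepsilon).$$

Multiply by $\omega\,dt/\Omega=ds/\Omega$ and integrate. The oscillating term is $O(\varepsilon I)$ after an integration by parts. So $\int\omega\,dt$ and $\int\hat w\,d\tau/(\varepsilon\Omega)$ differ by $o(1)$ on $x\ge\ell$. On $x\le\ell$ they differ by $O(\varepsilon^{-1/2}\ell^{2n-1})=o(1)$, by (12). Lagrange's inversion formula, applied to $h+\varepsilon Iw=E$ at fixed $\tau$, gives

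$$\int_0^T\frac{\hat w\,d\tau}{\Omega}=M_1-\varepsilon IM_2'(E)+\tfrac12(\varepsilon I)^2M_3''(E)+O(\varepsilon^3I^3).$$

Dividing by $\varepsilon$ yields $\theta(I)+o(1)$, which proves Theorem 2. ∎

The upper bound of Theorem 3 follows from (5) alone. Put $\mu=\lambda^2$, and let $I_{\max}$ be the largest action on $\Sigma$. Suppose that $I_{\max}\ge I_0>2\pi\mu/[\kappa(\mu-1)]$ along a sequence $\alpha\to\infty$. Fix $\Delta$ with $2\pi/\kappa<\Delta<(1-1/\mu)I_0$. Then $\mu(I_{\max}-\Delta)$ exceeds $I_{\max}$ by at least a fixed factor greater than one.

The set $\Sigma$ contains a path crossing the annulus $I_{\max}-\Delta\le I\le I_{\max}$. Along it $\theta$ changes by $\kappa\Delta+o(1)>2\pi$. So either $\arg\zeta-\theta$ or $\arg\zeta$ changes by more than $\pi$. In the first case $e^{-i\theta}\zeta$ is real at some point of the path, and the image of that point has action $(\mu+o(1))I$. In the second case some point of the path is purely imaginary, and its preimage in $\Sigma$ has action $(\mu+o(1))I$. Either action exceeds $I_{\max}$, a contradiction. The disc $I\le I_{\max}$ has area $2\pi I_{\max}/\alpha$ in the section, which gives the bound.

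For the existence of islands we use two standard facts. Near an elliptic fixed point write an analytic area preserving map as $u\mapsto\Lambda u+\sum_{j+l\ge2}g_{jl}u^j\bar u^l$, and assume $\Lambda^3\ne1$ and $\Lambda^4\ne1$. Its normal form is $u\mapsto\Lambda u+c_{\rm B}u^2\bar u+\cdots$, with [11]

$$c_{\rm B}=g_{21}+\frac{(1-2\Lambda)g_{20}g_{11}}{\Lambda^2-\Lambda}+\frac{|g_{11}|^2}{1-\bar\Lambda}+\frac{2|g_{02}|^2}{\Lambda^2-\bar\Lambda}. \tag{15}$$

Call the point a *twist point* if $c_{\rm B}\neq0$. Moser's theorem [12] gives, for each neighborhood of a twist point, a constant $c>0$ with the following property. Every analytic area preserving map close enough to the given one, on a fixed complex domain, has in that neighborhood a fixed point surrounded by an invariant disc of area at least $c$.

The map $F_\phi$ is the time-one flow of the Hamiltonian $-\kappa|\zeta|^4/8$, followed by a linear map. It has no quadratic terms at the origin. When the linear map is elliptic, $c_{\rm B}$ is therefore a nonzero multiple of the mean of $|\zeta|^4$ over one of its invariant ellipses. The excluded traces $-1$ and $0$ are the resonances $\Lambda^3=1$ and $\Lambda^4=1$. Theorem 1, Moser's theorem and compactness in $\phi$ complete the proof of Theorem 3. ∎

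We turn to Theorem 4, which rests on a family of exactly solvable orbits. In the variable $Z=Z_1+iZ_2=\sqrt{\kappa/2}\,\zeta$, define

$$L(Z)=\mathcal A(iZ),\qquad \Phi_A(Z)=e^{i(|Z|^2-A)}Z .$$

Then $L^2=-1$, and $F_\phi=\pm L\Phi_A$ whenever $A\in\phi+\pi/2+\pi\mathbb Z$. Choose two positive values

$$A_1=\phi+\pi/2+\pi m,\qquad A_2=\phi+\pi/2+\pi l,$$

with $m,l$ integers. All these maps are odd, so

$$F_\phi^2=\pm\mathcal G,\qquad \mathcal G=(L^{-1}\Phi_{A_2}L)\,\Phi_{A_1}.$$

In the open first quadrant use the coordinates $Q_1=|Z|^2$ and $Q_2=|LZ|^2=Z_1^2/\mu+\mu Z_2^2$. They cover the region $Q_1/\mu<Q_2<\mu Q_1$. Put $\xi_j=Q_j-A_j$. Direct differentiation shows that $\Phi_{A_1}$ and $L^{-1}\Phi_{A_2}L$ are the time-one maps of $(\dot\xi_1,\dot\xi_2)=(0,B\xi_1)$ and $(-B\xi_2,0)$ respectively, where

$$B=2(\mu-\mu^{-1})Z_1Z_2=2\sqrt{(\mu Q_1-Q_2)(Q_2-Q_1/\mu)}. \tag{16}$$

If $(A_1,A_2)$ lies in the region, $\xi=0$ is a fixed point of $\mathcal G$. Let $B_0$ be the value of $B$ there, and $B_1,B_2$ its partial derivatives. Up to cubic terms the image $(\xi_1',\xi_2')$ is given by

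$$\xi_2'=\xi_2+\xi_1\Big[B_0+B_1\xi_1+B_2\frac{\xi_2+\xi_2'}2\Big],\qquad \xi_1'=\xi_1-\xi_2'\Big[B_0+B_1\frac{\xi_1+\xi_1'}2+B_2\xi_2'\Big]. \tag{17}$$

The trace is $2-B_0^2$, so the point is elliptic when $0<B_0<2$.

We claim that, outside a countable set of $\phi$, all these elliptic points are twist points. Fix $m,l$ and let $\phi$ vary over the half-line on which $A_1,A_2>0$. The quantity

$$B_0^2=4\big[(\mu+\mu^{-1}-2)A_1A_2-(A_1-A_2)^2\big]$$

increases strictly from a non-positive value to infinity. The elliptic range is therefore an interval. It contains exactly one point with $B_0^2=3$, where $\Lambda=e^{2\pi i/3}$, and (15) is analytic in $\phi$ on both sides of that point.

At that point the eigenvector is $\mathbf e=(1,-ie^{-i\pi/3})$, and on it the linear part of (17) gives $\xi_2'=-ie^{i\pi/3}$ and $\xi_1'=\Lambda$. Let $\mathcal G_2$ be the quadratic part of $\mathcal G$. The two linear shears preserve determinants, so the two steps contribute additively:

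$$\begin{aligned}\det(\Lambda\mathbf e,\mathcal G_2(\mathbf e))&=\xi_1^2\Big[B_1\xi_1+B_2\frac{\xi_2+\xi_2'}2\Big]+\xi_2'^{\,2}\Big[B_1\frac{\xi_1+\xi_1'}2+B_2\xi_2'\Big]\\&=\tfrac32(B_1-iB_2).\end{aligned}$$

This is nonzero, because $B$ is homogeneous of degree one and so $A_1B_1+A_2B_2=B_0$. In the coordinate $\xi=u\mathbf e+\bar u\bar{\mathbf e}$, the left side equals $\Lambda\bar g_{02}\det(\mathbf e,\bar{\mathbf e})$. Hence $g_{02}\ne0$, and (15) is unbounded on both sides of the resonance. It therefore has only countably many zeros. Discarding these and the values with $B_0^2=2$ or $3$, for all $m,l$, proves the claim.

Next we show that infinitely many pairs $(m,l)$ are elliptic. Put $\psi=(\mu-1)(\phi/\pi+1/2)$ and $l=\lfloor m\mu+\psi\rfloor$. Then $\mu A_1-A_2=\pi\{m\mu+\psi\}$, where the braces denote the fractional part. For large $m$ the other factor $A_2-A_1/\mu$ in (16) is positive and $O(m)$. The fractional parts are all nonzero outside a countable set of $\psi$. So it suffices to prove

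$$\liminf_{m\to\infty}m\{m\mu+\psi\}=0\quad\text{for almost every }\psi. \tag{18}$$

The number $\mu$ is irrational, since $2(\mu-1)/(\mu+1)=2\cos(\pi/2n)$ is an algebraic integer strictly between 1 and 2. Equation (18) is then a one-sided form of a theorem of Kim [13], and it has a short proof.

Let $q$ be a continued fraction denominator of $\mu$. The points $m\mu$ with $q<m\le2q$ are at least $1/(2q)$ apart modulo one. For $c<1/2$, the set of $\psi$ modulo one such that $\{m\mu+\psi\}<c/q$ for one of these $m$ thus has measure $c$. The points lying in infinitely many such sets have measure at least $c$, and for them the lower limit in (18) is at most $2c$. That lower limit is invariant under the ergodic rotation $\psi\to\psi+\mu$, so it is at most $2c$ almost everywhere. Letting $c\to0$ gives (18), and with it the first part of Theorem 4.

Finally, choose a compact set of these good phases modulo $2\pi$, of measure greater than $2\pi(1-\vartheta)$. For each phase in it take $N$ twist points whose orbits lie on distinct circles. By Theorem 1, Moser's theorem applies to $\pm\mathcal P_\alpha^2$ at these points whenever $\alpha$ is large and $\phi(\alpha)$ is near the chosen phase. Since $\mathcal P_\alpha$ is odd, the resulting discs are invariant under $\mathcal P_\alpha^4$. If taken small, they generate disjoint chains. Compactness makes the constants uniform. The phase $M_1\sqrt\alpha$ is equidistributed modulo $2\pi$, which gives the stated density. Two disjoint chains sweep out disjoint invariant sets of positive Liouville measure. Taking $N=2$ and letting $\vartheta\to0$ proves the non-ergodicity. ∎

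The "class II" systems of [3], with coupling $\alpha x^ny^n/n$ and $n>2$, are simpler. The substitution $(y,\eta)=\alpha^{-1/(n-2)}(Y,P)$ gives

$$\ddot x=-\beta_1x^{2n-1}-\alpha^{-\frac2{n-2}}x^{n-1}Y^n,\qquad \ddot Y=-x^nY^{n-1}-\beta_2\alpha^{-\frac{2n-2}{n-2}}Y^{2n-1}.$$

This is a regular perturbation of a system that does not contain $\alpha$. The rescaled return map therefore converges at the rate $\alpha^{-2/(n-2)}$, on compact sets of data for which the limiting solution exists up to the return. For large $\alpha$ this confirms the observed exponents $\gamma_1=\gamma_2=1/(n-2)$.

The two class I exponents have separate origins. The layer of width $\alpha^{-1/2n}$ in which adiabaticity fails fixes $\gamma_1-\gamma_2=1/2n$. The reaction on the axial motion shifts the transverse phase by an amount of order $\alpha$ times the unscaled action, and this fixes $\gamma_1+\gamma_2=1$. We have not proved non-ergodicity for every large $\alpha$, or for the $x^2y^2$ potential itself, and the lower bound of Theorem 3 omits the marginal traces $\pm2$. The form of (4) suggests that the quantum map of [7] describes the channel states when $\hbar\alpha$ is held fixed, which remains to be studied.
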